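\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Sharp bounds on $H_0$ from Tsallis and R\'enyi uncertainty relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H_0$ tension has been linked to Tsallis and R\'enyi statistics through uncertainty relations $\Delta t\Delta E\geq f/2$, by postulating that CMB and supernova measurements extract equal energies. We replace this postulate by the Friedmann equation of the same entropy. The tension then fixes a unique parameter, common to both probes: $1-q\simeq1.3\times10^{-123}$ (Tsallis) or $q-1\simeq1.2\times10^{-123}$ (R\'enyi). Both signs are opposite to those given by the postulate. We then prove two extremal properties of the R\'enyi entropy among all entropies whose $f$ is convex in $(\Delta t)^2$. It needs the least non-extensivity to produce a given tension, and it gives the largest $H_0$ at given distances in three redshift windows. With DESI DR2 distances and the Planck sound horizon, and without supernovae, the ceiling for the whole class is $67.8\pm1.0$ km/s/Mpc.
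\end{abstract}

\maketitle

\section{Introduction}

Within $\Lambda$CDM, the cosmic microwave background (CMB), combined with earlier galaxy surveys, gives $H_{\rm CMB}=67.66\pm0.42$ km/s/Mpc \cite{Planck}. Calibrated supernovae (SN) give $H_{\rm SN}=74.03\pm1.42$ km/s/Mpc \cite{Riess}, and the more recent Local Distance Network gives $73.50\pm0.81$ km/s/Mpc \cite{H0DN}. This disagreement is the $H_0$ tension. It has been attributed to the Heisenberg principle \cite{Capo} and used to bound deformations of that principle \cite{Agha,Mor22}.

Generalized entropies come with their own energy-time uncertainty relations (ETURs) \cite{Mor19,Mor21}. Sadeghnezhad \cite{Sad} required the minimum energies allowed by these ETURs to agree for the time intervals $1/H_{\rm CMB}$ and $1/H_{\rm SN}$. For each of three entropies, this gave one relation between two parameters, one for the CMB and one for SN. The equal-energy rule is an additional postulate, and the resulting parameters were not tested against the expansion history.

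An entropy also determines an expansion history, through the first law on the apparent horizon \cite{CaiKim,NOP}. The effect on $H_0$ has been studied one parametric family at a time, with both positive \cite{Bas,Adh} and negative \cite{Maz,Pra} conclusions. Two general results are close to ours. Lewis and Chamberlain \cite{LC} proved that dark energy obeying the null energy condition cannot raise $H_0$ at fixed CMB distance. The entropies that do raise $H_0$ act as phantom energy and escape this theorem. Sabogal et al.\ \cite{Sab} limited late-time increases of $H_0$ to about $2\%$, using a Gaussian-process reconstruction from SN and baryon acoustic oscillations (BAO).

Here we show that the shape of the ETUR gives exact and attained bounds for an infinite-dimensional class of entropies, phantom cases included. The second section derives the relation between $q$ and the tension in Tsallis statistics. The third treats the R\'enyi entropy, proves its extremal properties and applies them to BAO data. The last section is a summary. We use Planck units and a spatially flat universe.

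\section{Tsallis}

For a horizon of area $A$, put $s=A/4$. The Tsallis entropy of the horizon is \cite{Mor21}
\begin{equation}
S_T=\frac{e^{(1-q)s}-1}{1-q}.
\end{equation}
Up to normalization conventions, the ETURs of Refs.~\cite{Mor19,Mor21} all have the form
\begin{equation}\label{etur}
\Delta t\,\Delta E\geq\frac12 f\big(\pi(\Delta t)^2\big),\qquad f(s)=\frac{1}{S'(s)}.
\end{equation}
In the present case $f_T=e^{-(1-q)s}$. We always take $f$ positive and continuous on the range of areas in use.

Let $r=H_{\rm SN}/H_{\rm CMB}=1.09415$, with the same inputs as Ref.~\cite{Sad}. If SN obey ordinary statistics, the equal-energy rule reads
\begin{equation}\label{rule}
f(\pi/H_{\rm CMB}^2)=r .
\end{equation}
Since $\pi/H_{\rm CMB}^2=2.25\times10^{122}$, it gives $q-1=4.0\times10^{-124}$. The value $q\simeq131$ of Ref.~\cite{Sad} arises if $H$ is inserted in km/s/Mpc instead of Planck units. We now show that even the corrected value moves $H_0$ the wrong way.

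The apparent horizon has $s=\pi/H^2$ and temperature $T=H/2\pi$. The energy crossing it in a time $dt$ is $4\pi(\rho+p)H^{-2}dt$, where $\rho$ and $p$ refer to matter and radiation. Equating this to $T\,dS$ gives $\dot H=-4\pi(\rho+p)f$ \cite{CaiKim,NOP}. With $\dot\rho=-3H(\rho+p)$ and $m=8\pi\rho/3$, this becomes $dH^2=f\,dm$, or
\begin{equation}\label{fried}
m(z)-m(0)=\int_{H_0^2}^{H^2(z)}\frac{dX}{f(\pi/X)} .
\end{equation}
The cosmological constant is the integration constant, here traded for $H_0$. Both $m$ and $H$ increase strictly with $z$. The case $f=1$ is $\Lambda$CDM, and $f<1$ mimics phantom energy. Because the integrand is positive, Eq.~(\ref{fried}) has the following comparison property.

\smallskip
\noindent(C) \emph{At fixed $m(z)$ and $z>0$, raising $H_0$ or raising $f$ raises $H(z)$.}
\smallskip

For the parameters found below, $|f-1|<10^{-9}$ before recombination. The physical densities and the sound horizon therefore keep their standard values, and the acoustic angle fixes the distance to last scattering,
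\begin{equation}\label{cmb}
D\equiv\int_0^{z_*}\frac{dz}{H(z)}=D_* .
\end{equation}
By definition, $H_{\rm CMB}$ is the value of $H_0$ that solves Eq.~(\ref{cmb}) when $f=1$. We say that an entropy \emph{reproduces the tension} if it solves Eq.~(\ref{cmb}) with $H_0=H_{\rm SN}$.

If $f\geq1$ and $H_0>H_{\rm CMB}$, then (C) gives $D<D_*$. Hence $f\geq1$ forces $H_0\leq H_{\rm CMB}$, which is the inequality of Ref.~\cite{LC} in this setting. The Tsallis solution of Eq.~(\ref{rule}) has $f>1$ everywhere, so it cannot reproduce the tension.

Now fix $H_0>H_{\rm CMB}$, and put $s_0=\pi/H_0^2$ and $\epsilon=(1-q)s_0$. The distance $D$ is continuous in $\epsilon$. By (C) it is strictly increasing, and it is smaller than $D_*$ at $\epsilon=0$. As $\epsilon\to\infty$, the integrand of Eq.~(\ref{fried}) diverges uniformly on bounded intervals. Then $H(z)\to H_0$ uniformly on $[0,z_*]$, and $D\to z_*/H_0$. So $D=D_*$ has exactly one root when $H_0<z_*/D_*$. Raising $H_0$ at fixed $q$ lowers $D$, which must be compensated by a larger $1-q$. This proves the following.

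\smallskip
\noindent\textbf{Result 1.} \emph{For each $H_{\rm SN}$ with $H_{\rm CMB}<H_{\rm SN}<z_*/D_*$, exactly one Tsallis parameter reproduces the tension. It has $q<1$, and $1-q$ increases strictly with $H_{\rm SN}$.}
\smallskip

The upper limit, about $350H_{\rm CMB}$, is no restriction in practice. To evaluate $q$ we neglect radiation and let $z_*\to\infty$. Only the difference of two distances matters, and its integrand falls as $z^{-9/2}\ln z$, so this does not affect the two digits we quote. Put $\Omega=m(0)/H_0^2$ and $x=v^6=H_0^2/H^2$. Equation~(\ref{fried}) becomes
\begin{align}
\Omega x(1+z)^3&=1-(1-\Omega)x+xG(x),\\
G(x)&=\int_x^1\Big[\frac{1}{f(s_0y)}-1\Big]\frac{dy}{y^2}.
\end{align}
Integration by parts gives $H_0D=\int_0^1z\,d(v^3)$, that is,
\begin{align}
H_0D&=3\,\Omega^{-1/3}J-1,\\
J&=\int_0^1\big[1-(1-\Omega)v^6+v^6G(v^6)\big]^{1/3}dv .
\end{align}
For $\Lambda$CDM, $G=0$ and $\Omega=0.3111$ \cite{Planck}. The binomial series gives $J=0.96142$ and $H_{\rm CMB}D=3.2566$. Equation~(\ref{cmb}) therefore reads
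\begin{equation}\label{bridge}
J=\frac{\Omega^{1/3}}{3}\,(1+3.2566\,r),\qquad \Omega=\frac{0.3111}{r^2}.
\end{equation}
This relation replaces Eq.~(\ref{rule}). For the observed $r$ it requires $J=0.97066$, whereas $G=0$ would give $0.95782$. In Tsallis statistics,
\begin{equation}
G=-\epsilon\ln x+\sum_{n\geq2}\frac{\epsilon^n(1-x^{n-1})}{(n-1)\,n!},
\end{equation}
and Simpson's rule gives $J=0.9707$ at $\epsilon=0.25$. Since $s_0=1.88\times10^{122}$,
\begin{equation}\label{qT}
1-q\simeq1.3\times10^{-123}.
\end{equation}
The error on $r$ makes this uncertain by about a quarter.

There is also the power-law entropy $S\propto A^\eta$ \cite{TC}, whose ETUR has $f=(\Delta t)^{2-2\eta}$ \cite{Mor21}. In Planck units Eq.~(\ref{rule}) gives $\eta=1-3.2\times10^{-4}$, rather than the $1.01$ of Ref.~\cite{Sad}. This entropy also changes the early expansion, and with it the sound horizon $r_d$. The next section bounds the product $H_0r_d$ for every $\eta$.

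\section{R\'enyi framework}

The R\'enyi horizon entropy and its ETUR factor are \cite{Mor19}
\begin{equation}
S_R=\frac{\ln[1+(1-q)s]}{1-q},\qquad f_R=1+(1-q)s .
\end{equation}
(Refs.~\cite{Mor19,Sad} identify $s$ with $\pi(\Delta t)^2/4$ here, while we keep the convention of Eq.~(\ref{etur}).) Equation~(\ref{rule}) gives $1-q=4.2\times10^{-124}$. Again $f>1$, so this value cannot reproduce the tension.

Put $\epsilon=(q-1)s_0<1$. Then
\begin{equation}
G=\epsilon\ln\frac{1-\epsilon x}{(1-\epsilon)x},
\end{equation}
which diverges for every $x<1$ as $\epsilon\to1$. Thus $H(z)\to H_0$ in this limit, and the proof of Result 1 applies with $q-1$ in place of $1-q$. Simpson's rule gives $J=0.9709$ at $\epsilon=0.235$, where $\partial J/\partial\epsilon\simeq0.06$. The unique solution of Eq.~(\ref{bridge}) is therefore $\epsilon\simeq0.23$, or
\begin{equation}\label{qR}
q-1=\lambda_R\simeq1.2\times10^{-123}.
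\end{equation}

The factor $f_R$ is linear, so it lies on the boundary of the class of \emph{convex} $f$. This class has a simple origin. A deformed commutator $[\hat t,\hat E]=if(\pi\hat t^{\,2})$, of the type studied in Ref.~\cite{KMM}, gives $\Delta t\Delta E\geq\frac12\langle f(\pi\hat t^{\,2})\rangle$. To reach Eq.~(\ref{etur}) for centered states, one uses $\langle f(\pi\hat t^{\,2})\rangle\geq f(\pi\langle\hat t^{\,2}\rangle)$. This last step holds for all distributions exactly when $f$ is convex.

The class contains the Tsallis and R\'enyi entropies for every $q$, and the power law for $\eta\geq1$, which includes Barrow's entropy \cite{Barrow}. It contains the Sharma--Mittal factor $(1+\delta s)^{1-R/\delta}$ \cite{Mor21} unless $0<R/\delta<1$. It is also closed under positive combinations.

Suppose that $f$ is convex with $f(0)=1$, and measure its non-extensivity by $\lambda=-f'(0^+)$. If $\lambda<\lambda_R$, convexity gives $f(s)\geq1-\lambda s>1-\lambda_Rs$. At $H_0=H_{\rm SN}$, property (C) then gives $D<D_*$. If $\lambda=\lambda_R$, the function $f-(1-\lambda_Rs)$ is non-negative and non-decreasing. Then $D=D_*$ requires it to vanish at $s_0$, and hence on $[0,s_0]$. We obtain the first extremal property.

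\smallskip
\noindent\textbf{Result 2.} \emph{Every entropy with convex $f$ and $f(0)=1$ that reproduces the tension has $-f'(0^+)\geq\lambda_R$. Equality holds only if $f$ is the R\'enyi factor on $[0,s_0]$.}
\smallskip

We next ask whether any member of the class can also fit intermediate distances. From here on, neither $f(0)=1$ nor Eq.~(\ref{cmb}) is assumed. The method is to count crossings, an idea from the theory of Chebyshev systems \cite{KS}, which we apply to the nonlinear equation~(\ref{fried}).

Let $H$ solve Eq.~(\ref{fried}) with a convex $f$. Let $\bar H$ solve it with the same $m(z)$ and a linear $\bar f=a+bs$, where $a>0$. We call $\bar H$ a \emph{R\'enyi history}; the constant $a$ is a free normalization of the entropy. We claim that there are no redshifts $z_0<z_1<z_2<z_3$ with
\begin{equation}\label{pattern}
\begin{aligned}
H(z_0)&>\bar H(z_0), & H(z_1)&\leq\bar H(z_1),\\
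H(z_2)&\geq\bar H(z_2), & H(z_3)&\leq\bar H(z_3).
\end{aligned}
\end{equation}

Assume there are, and put $X_i=H^2(z_i)$, so that $X_0<X_1<X_2<X_3$. By the first and last inequalities, $\bar H^2$ also takes every value in $[X_0,X_3]$. Let $\mu(X)$ and $\bar\mu(X)$ be the values of $m$ at which $H^2$ and $\bar H^2$ equal $X$, and put $W=\bar\mu-\mu$. Since $\bar\mu$ is strictly increasing,
\begin{equation}
W(X_i)=\bar\mu\big(H^2(z_i)\big)-\bar\mu\big(\bar H^2(z_i)\big)
\end{equation}
has the sign of $H(z_i)-\bar H(z_i)$. Therefore $W(X_1)<W(X_0)$, $W(X_2)\geq W(X_1)$ and $W(X_3)\leq W(X_2)$. By Eq.~(\ref{fried}),
\begin{equation}
W'(X)=\frac{f-\bar f}{f\bar f}\bigg|_{s=\pi/X}.
\end{equation}
The mean value theorem now gives areas $s_1>s_2>s_3$ at which $g=f-\bar f$ obeys
\begin{equation}\label{signs}
g(s_1)<0,\qquad g(s_2)\geq0,\qquad g(s_3)\leq0 .
\end{equation}
But $g$ is convex, so the outer two conditions imply $g(s_2)<0$. This contradiction proves the claim.

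Call a number $O[H]$ a \emph{distance on the window} $I$ if $O[H]<O[\bar H]$ whenever $H>\bar H$ throughout the redshift interval $I$. The BAO quantities are examples. The distance $D_H(z)=1/H(z)$ qualifies if $z\in I$. The distances $D_M(z)=\int_0^zdz'/H$ and $D_V=(zD_M^2D_H)^{1/3}$ qualify if $[0,z]\subset I$. So do products of their positive powers.

Take distances $O_1,O_2,O_3$ on three disjoint windows in $z\geq0$, ordered by increasing redshift. Write $\bar O_j=O_j[\bar H]$, and suppose that
\begin{equation}\label{hyp}
O_1\geq\bar O_1,\qquad O_2\leq\bar O_2,\qquad O_3\geq\bar O_3 .
\end{equation}
The windows then contain points $z_1,z_2,z_3$ that satisfy the last three conditions of Eq.~(\ref{pattern}). If $H(0)>\bar H(0)$, then $z_1>0$, and $z_0=0$ completes the forbidden pattern. This proves our main result.

\smallskip
\noindent\textbf{Result 3.} \emph{If $f$ is convex and Eq.~(\ref{hyp}) holds for a R\'enyi history $\bar H$, then $H_0\leq\bar H(0)$. In particular, a R\'enyi history has the largest Hubble constant among all histories with convex $f$ that share its three distances.}
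\smallskip

The bound is attained, because $\bar f$ is itself convex. No smallness of the deformation is needed, and convexity is used only at the redshifts up to the last window. Equation~(\ref{signs}) also holds for $\ln f-\ln\bar f$ with any positive $\bar f$. Hence the Tsallis factor $\bar f=ae^{bs}$ is extremal in the same sense among log-convex $f$.

We apply Result 3 to the DESI DR2 measurements \cite{DESI} in Table~\ref{tab}. They come from six redshift bins, which DESI treats as independent. On the windows $[0,0.51]$, $[0.706,1.321]$ and $\{2.33\}$ we take, in units of $r_d$,
\begin{align}
O_1&=D_V(0.295)^{2/3}D_M(0.51)^{1/3},\nonumber\\
O_2&=\big[D_H(0.706)\,D_H(0.934)^2D_H(1.321)\big]^{1/4},\nonumber\\
O_3&=D_H(2.33).
\end{align}
Radiation changes these distances by less than $0.05\%$ and is neglected. A R\'enyi history is then $\bar H=\sqrt{Y}/(Lr_d)$, with
\begin{equation}\label{hist}
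Y-1+\epsilon\ln\frac{Y-\epsilon}{1-\epsilon}=\bar\Omega\big[(1+z)^3-1\big].
\end{equation}
The constant $\bar\Omega$ absorbs $a$, so the matter density is not needed. The history with
\begin{equation}\label{cert}
L=30.047,\qquad\bar\Omega=0.3068,\qquad\epsilon=-0.04
\end{equation}
satisfies Eq.~(\ref{hyp}) at the central values of the data, as the last three rows of Table~\ref{tab} show.

\begin{table}[t]
\caption{Measured distances in units of $r_d$ \cite{DESI}, and their values $\bar O$ for the history (\ref{cert}). The last columns are $U=-2\,\partial\ln\bar O/\partial\bar\Omega$ and $V=2\,\partial\ln\bar O/\partial\epsilon$, from Eq.~(\ref{hist}).}\label{tab}
\begin{tabular}{lcccc}
\hline\hline
 & measured & $\bar O$ & $U$ & $V$\\
\hline
$D_V(0.295)$ & $7.942\pm0.075$ & 7.996 & 0.585 & 0.152\\
$D_M(0.510)$ & $13.588\pm0.167$ & 13.399 & 0.714 & 0.177\\
$D_H(0.706)$ & $19.455\pm0.330$ & 20.040 & 1.795 & 0.347\\
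$D_H(0.934)$ & $17.641\pm0.193$ & 17.480 & 2.138 & 0.354\\
$D_H(1.321)$ & $14.176\pm0.221$ & 14.026 & 2.529 & 0.322\\
$D_H(2.330)$ & $8.632\pm0.101$ & 8.631 & 2.974 & 0.201\\
\hline
$O_1$ & $9.4989$ $(0.75\%)$ & 9.4976 & 0.628 & 0.160\\
$O_2$ & $17.116$ $(0.79\%)$ & 17.119 & 2.150 & 0.344\\
$O_3$ & $8.6320$ $(1.17\%)$ & 8.6306 & 2.974 & 0.201\\
\hline\hline
\end{tabular}
\end{table}

To propagate the errors, we vary the three parameters:
\begin{equation}\label{lin}
\delta\ln\bar O_j=\delta\ln L-\tfrac12U_j\,\delta\bar\Omega+\tfrac12V_j\,\delta\epsilon .
\end{equation}
This system is non-singular, and its solution is
\begin{equation}
\delta\ln L=1.60\,\delta\ln O_1-0.95\,\delta\ln O_2+0.35\,\delta\ln O_3 .
\end{equation}
The error on $L$ is thus $1.5\%$, while matching the three distances exactly would change $L$ by only $0.04\%$. Every entropy with convex $f$ therefore obeys
\begin{equation}\label{cap}
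H_0r_d\leq(9.98\pm0.15)\times10^3\ {\rm km/s},
\end{equation}
where the error is that of the estimated ceiling. For $r_d=147.09\pm0.26$ Mpc \cite{Planck},
\begin{equation}\label{capH}
H_0\leq67.8\pm1.0\ {\rm km/s/Mpc}.
\end{equation}
This lies $4.4\sigma$ below the value of Ref.~\cite{H0DN} and $3.6\sigma$ below that of Ref.~\cite{Riess}. The number depends on the distances chosen. Keeping only rows 1, 4 and 6 of the table gives the weights $(1.53,-0.82,0.29)$ and the noisier ceiling $69.1\pm1.2$ km/s/Mpc, which is $3.0\sigma$ below Ref.~\cite{H0DN}.

The distance ladder measures distances at small nonzero redshift, rather than $H(0)$ itself \cite{Efs}. These are bounded too: under Eq.~(\ref{hyp}), $D_M(z)\geq\bar D_M(z)$ for all $z\leq0.295$. Indeed, if this failed at some $z$, then $H(z_0)>\bar H(z_0)$ for some $z_0<z$. As the pattern (\ref{pattern}) is forbidden, $H>\bar H$ on all of $[z_0,0.51]$. Then $D_M(0.295)$, $D_H(0.295)$ and $D_M(0.51)$ would all be below their R\'enyi values, contrary to $O_1\geq\bar O_1$.

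One might try to evade Eq.~(\ref{capH}) by speeding up the early expansion, so as to shrink $r_d$. This fails if the ETUR has the Heisenberg limit $f(0)=1$. Let $\beta=\max\{f(s_0)-1,0\}$. Convexity gives $f\leq1+\beta s/s_0$ on $[0,s_0]$, so $1/f\geq1-\beta s/s_0$. Equation~(\ref{fried}) then yields
\begin{equation}
H^2\leq m+H_0^2\big[1+\beta\ln(H^2/H_0^2)\big].
\end{equation}
Even for $f(s_0)=10$, this limits the fractional excess of $H^2$ over $m$ to $10^{-6}$ at $z>1000$.

The power law with $0<\eta<1$ has a concave but increasing $f$. For any non-decreasing $f$, take $\bar f$ constant. The first two signs in Eq.~(\ref{signs}) are then already contradictory, so two windows suffice. Setting $\epsilon=0$ and matching $O_1$ and $O_3$ through Eq.~(\ref{lin}) gives $H_0r_d\leq(1.00\pm0.01)\times10^4$ km/s. All three entropies of Ref.~\cite{Sad} are therefore covered for all parameter values.

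Some condition on $f$ is necessary. Every smooth history with $dH/dz>0$ solves Eq.~(\ref{fried}) for $f=dH^2/dm$. A history that is nearly constant on the first window can match all three distances with $H_0$ close to $76$ km/s/Mpc.

Finally, for the R\'enyi entropy itself, Eq.~(\ref{capH}) is a measurement of $H_0$, and Eq.~(\ref{bridge}) converts it into one of $q$. At $\Omega=0.3111$ and $\epsilon=0$, the binomial series gives $\partial J/\partial\Omega=0.0687$ and $\partial J/\partial\epsilon=0.0486$. Differentiating Eq.~(\ref{bridge}) then gives $\epsilon\simeq2.8\ln(H_0/H_{\rm CMB})$, so that
\begin{equation}\label{qobs}
q-1=(0.3\pm2.1)\times10^{-124}.
\end{equation}
To first order, the same constraint holds for $1-q$ in Tsallis statistics. It agrees with ordinary statistics and is far from the values (\ref{qT}) and (\ref{qR}) that the tension requires. The late-time fit $1-q\simeq3.7\times10^{-124}$ of Ref.~\cite{Maz}, for the R\'enyi entropy, lies about $2\sigma$ away.

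\section{Summary and concluding remarks}

The function $f$ that deforms the ETUR also deforms the Friedmann equation. Using this, the relations of Ref.~\cite{Sad} between two parameters are replaced by a determination of one parameter, with no equal-energy postulate. A single $q$ for both probes already makes $H_{\rm SN}$ differ from $H_{\rm CMB}$, and the sign of $1-q$ is opposite to the one the postulate gives.

Among all entropies with convex $f$, the R\'enyi entropy is the most favorable one for the tension, in the two senses of Results 2 and 3. Testing it therefore tests the whole class. The outcome is Eq.~(\ref{capH}), which disfavors every member with the standard sound horizon as an explanation of the tension. This limit is numerically somewhat weaker than the reconstruction of Ref.~\cite{Sab}. It rests instead on an exact inequality, uses no SN data and no smoothing scale, and identifies the entropy that attains it.

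Results 1--3 are exact consequences of Eq.~(\ref{fried}) in a flat universe. They do not cover holographic dark energy, which uses the entropy differently, and they do not address perturbations. The numerical values are hand evaluations of the displayed formulas with linear error propagation, not a full likelihood analysis. Within this framework, an entropy that explains the tension must either shorten the sound horizon or have an ETUR factor that fails to be convex at $z<2.33$.

\end{document}
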